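# Approximate transitivity (AT) under time change and orbit equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract** Connes and Woods showed that the flows of weights of ITPFI factors are the approximately transitive (AT) flows, and that a probability-preserving AT transformation has entropy zero. We show that entropy is not the only obstruction, even when time may be reparametrized arbitrarily. There is an ergodic transformation $S$ of entropy zero such that no flow built over $S$, under an integrable or nonintegrable roof, is AT, or even AT($n$) for some $n$. In particular, the Kakutani class of $S$ contains no transformation of finite funny rank, and none arising from a matrix-valued random walk of bounded size. If the order along the orbits is discarded, all obstructions vanish: every ergodic nonsingular transformation is orbit equivalent to an AT one. We also extend the zero entropy theorem to infinite invariant measures.

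## Introduction

Let $\mathbf Z$ or $\mathbf R$ act nonsingularly on a standard measure space. Identifying $L^1$ with the space of absolutely continuous measures, we obtain an action by positive isometries. For a finitely supported positive measure $\lambda$ on the group, write $\lambda*g$ for the corresponding combination of translates of $g\in L^1$.

The action is AT($n$) if for all nonnegative $f_1,\dots,f_k\in L^1$ and all $\epsilon>0$, there are nonnegative $g_1,\dots,g_n\in L^1$ and finitely supported positive measures $\lambda_{ia}$ such that
$$\sum_i\Big\|f_i-\sum_{a=1}^n\lambda_{ia}*g_a\Big\|<\epsilon .$$
The case $n=1$ is property AT of Connes and Woods [CW1], who proved that an injective factor of type III$_0$ is ITPFI exactly when its flow of weights is AT. The general case is due to Giordano and Handelman [GH].

Every ergodic transformation is the boundary of a random walk given by a sequence of matrices of Laurent polynomials [CW2, EG]. It is AT($n$) exactly when the matrices can be chosen of size at most $n$ [GH]. A transformation of rank $n$ is AT($n$), since the indicator functions of the bases of the towers serve as the $g_a$. The same holds for funny rank $n$, where the towers may be indexed by arbitrary finite sets of integers.

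Handelman [H] asked how far from AT the actions coming from circulant matrices can be, and found that mild modifications bring them back to AT. We consider this question for arbitrary actions, allowing the two standard modifications that keep the orbits: time change and orbit equivalence.

Let $S$ be an invertible ergodic measure-preserving transformation of a nonatomic standard probability space $(X,\mu)$. A *flow over $S$* is the vertical flow on
$$X^r=\{(x,s):0\le s<r(x)\},\qquad (x,r(x))\sim(Sx,0),$$
where $r:X\to(0,\infty)$ is any measurable function. We do not assume that $r$ is integrable. These flows are the time changes of the suspension of $S$.

If $S_A$ is an induced transformation, the flows over $S_A$ are the same as those over $S$: add or subdivide the roofs. Hence they depend only on the Kakutani class of $S$. (Two transformations are *Kakutani equivalent* if they have conjugate induced transformations.)

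Probability-preserving AT($n$) transformations have entropy zero ([CW1] for $n=1$, and [M] in general). The converse is false [DQ, AL, M], but the usual counterexamples do not survive a time change. The skew product on the torus in [DQ] is not AT($n$) for any $n$ [M], yet it is Kakutani equivalent to a rotation [Ka, ORW]. The non-AT flow of [JM] is built over the dyadic odometer. Nor does failure of the loosely Bernoulli property prevent AT, since Ferenczi [Fe] constructed a funny rank one transformation that is not loosely Bernoulli.

This leaves open the possibility that every flow of entropy zero has an AT time change. Our main result rules it out.

*Statement of results.* Section 1 extracts from AT($n$) a condition that refers only to the order of points along orbits. Names must have long common subsequences with words of a special kind, which we call weaves. A first consequence is that if some flow over $S$ is AT($n$), then $S$ has entropy zero. Thus conservative ergodic AT($n$) transformations with an infinite invariant measure have zero Krengel entropy (Theorem 1.3).

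Sections 2 and 3 construct subshifts of entropy zero whose words violate the condition. Section 4 deduces the main result (Theorem 4.1): *every ergodic system of entropy zero has an ergodic extension $S$ of entropy zero such that no flow over $S$ is AT($n$) for any $n$.*

Section 5 shows that the order cannot be dispensed with: *every ergodic nonsingular transformation is orbit equivalent to an AT transformation* (Theorem 5.3). Hence every injective factor with separable predual, other than those of type I, is the crossed product of an AT transformation. Section 6 records what remains open.

## 1 Weaves

For words $Y$ and $Y'$, let $\operatorname{lcs}(Y,Y')$ be the length of a longest common subsequence. The letters of a subsequence need not be consecutive.

Take letters $a_1,\dots,a_M$ and real numbers $t_1,\dots,t_M,b_1,\dots,b_k$ such that the $kM$ sums $b_i+t_j$ are distinct. Place the letter $a_j$ at the point $b_i+t_j$, and read from left to right. The resulting word, of length $kM$, is an *$M$-weave*. It is obtained by superimposing $k$ translates of a single pattern of $M$ letters. Omitting some of the $b_i$ yields another $M$-weave.

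**LEMMA 1.1** *For $M\ge2$, the number of $M$-weaves of length at most $\ell$ over an alphabet of $q$ letters is at most*
$$(eM)^{2\ell/M}(eq\ell M)^{M+1}.$$

*Proof.* Fix $k$ and the letters $a_j$. The word depends only on the region containing $(b,t)$ in the arrangement of hyperplanes $b_i+t_j=b_{i'}+t_{j'}$ in $\mathbf R^{k+M}$. There are at most $(kM)^2$ hyperplanes. When $H\ge D$, an arrangement of at most $H$ hyperplanes in $\mathbf R^D$ has at most $\sum_{i\le D}\binom Hi\le(eH/D)^D$ regions. So there are at most $(ekM^2)^{k+M}$ regions.

Permutations of the $b_i$ act freely on the regions and do not change the word. Dividing by $k!\ge(k/e)^k$ leaves at most $(eM)^{2k}(ekM^2)^M$ words. Now multiply by $q^M$ and sum over $k\le\ell/M$. •

For a measurable function $\phi$ on $X$ with finitely many values, the *$N$-name* of $x$ is the word $\phi(x)\phi(Sx)\cdots\phi(S^{N-1}x)$. The next result is a form of the funny word criteria of [DQ] and [M] from which the roof has been eliminated.

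**PROPOSITION 1.2** *Suppose that some flow over $S$ is AT($n$), and set $c=1/(1344n)$. Let $\phi$ be a measurable function on $X$ with finitely many values. Then there are arbitrarily large integers $M$ with the following property. For all sufficiently large $N$, and for all $x$ in a set of measure at least $c$, the $N$-name of $x$ has a common subsequence of length at least $cN$ with some $M$-weave of length at most $N/c$.*

*Proof.* Let $(T_t)$ be the flow, with invariant measure $m=\mu\times\text{Lebesgue}$ on $X^r$. Identify $x$ with $(x,0)$, and let $\tau_k=\tau_k(x)$ be the time at which the orbit of $x$ reaches $S^kx$. After multiplying $r$ by a constant, we may assume that $X_0=\{r\ge1\}$ has measure at least $1/2$.

Let $M_0\ge1$ be an integer. Partition $X_0$ into finitely many sets $X_i$ ($i\ge1$), each of measure at most $1/(4M_0)$, on which $\phi$ is constant. Put $E_i=X_i\times[0,1)$ and $E=\bigcup E_i$. With $\epsilon=1/(2100n)$, choose probability densities $g_a$ and measures $\lambda_{ia}$ such that
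$$\sum_i\Big\|1_{E_i}-\sum_a\lambda_{ia}*g_a\Big\|<\epsilon .$$
Then $H=\sum_{i,a}\lambda_{ia}*g_a$ satisfies $\|H-1_E\|<\epsilon$.

*Choice of a generator.* Let $X'$ be the set of $x\in X_0$ with $\int_{-2}^3H(T_ux)\,du>6$. For such $x$ we have $\int_{-2}^3|H-1_E|(T_ux)\,du>1$. By invariance of $m$, the integral of the last expression over $X_0$ is at most $5\epsilon$. Hence $\mu(X')\le5\epsilon$, and $H$ has mass at most $6\epsilon$ on $X'\times[0,1)$.

For $z\in X^r$ and $t\in\mathbf R$, call the triple $(z,t,i)$ *good* if $T_tz\in(X_i\setminus X')\times[0,1)$. For each $a$, give the triples the measure $g_a(z)\,dm(z)\,d\lambda_{ia}(t)$. The total masses of these $n$ measures add up to at least $1/3$. The masses they give to the bad triples add up to at most $7\epsilon$.

Select one of these measures with total mass at least $1/(3n)$, and normalize it. We obtain a random triple in which $z$, with density $g=g_a$, is independent of $(t,i)$. This triple is bad with probability at most $21n\epsilon=1/100$.

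Let $\lambda$ be the law of $t$, and put $h=\lambda*g$ and $K=18n$. As $h\le3nH$,
$$\int_{-2}^3h(T_ux)\,du\le K\qquad(x\in X_0\setminus X').\tag{1}$$

*Choice of $M$.* Set
$$\alpha(t)=\lambda\big((t-1,t+1)\big),\qquad\beta(z)=\int_{-1}^1g(T_uz)\,du .$$
For a good triple, (1) gives
$$\alpha(t)\beta(z)\le\int\!\!\int_{-2}^2g(T_{u+t-t'}z)\,du\,d\lambda(t')=\int_{-2}^2h(T_uT_tz)\,du\le K.\tag{2}$$
Let $M$ be the least integer with $\Pr(\beta\le M)\ge1/2$.

We claim that $M>M_0$. Fix $(t,i)$. If $x\in X_i$ and $\beta(T_{s-t}x)\le M_0$ for some $s\in[0,1)$, then $\int_0^1g(T_{u-t}x)\,du\le M_0$. Therefore the probability that $T_tz\in E_i$ and $\beta(z)\le M_0$ is at most $M_0\mu(X_i)\le1/4$. It follows that $\Pr(\beta\le M_0)\le1/4+1/100$, which proves the claim.

In particular $M\ge2$, so $\Pr(\beta>M/2)>1/2$. Since $\alpha(t)$ and $\beta(z)$ are independent, (2) yields $\Pr(\alpha>2K/M)\le1/50$.

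Call a triple *admissible* if it is good, $\alpha(t)\le2K/M$, $\beta(z)\le M$, and the points of $X$ under $z$ and $T_tz$ are at most $D$ steps of $S$ apart. Fix $D$ so large that the probability $p$ of admissibility is at least $1/3$.

*Sampling.* Choose $x$ according to $\mu$, and choose independent copies $(t_j,i_j)$, $1\le j\le M$, of $(t,i)$. Given these, let $\mathcal B$ be a Poisson process on $\mathbf R$ with intensity $M^{-1}g(T_bx)\,db$.

Let $Z_k$ count the pairs $(b,j)$, with $b\in\mathcal B$, such that $(T_bx,t_j,i_j)$ is admissible and $\tau_k\le b+t_j<\tau_{k+1}$. For such a pair, $b+t_j<\tau_k+1$ and $S^kx\in X_{i_j}$. The $Z_k$ are identically distributed, and invariance of $m$ gives $\mathbf EZ_0=p$.

To estimate $\mathbf EZ_0^2$, consider two counted pairs $(b,j)$ and $(b',j')$.

- Identical pairs contribute $p$.
- If $b=b'$ and $j\ne j'$, then $|t_j-t_{j'}|<1$. As $M\alpha(t_j)\le2K$, these contribute at most $2Kp$.
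- If $b\ne b'$ and $j=j'$, then $|b-b'|<1$. As $\beta(T_bx)/M\le1$, these contribute at most $p$.
- The rest contribute at most $\int\mathbf E(Z_0\mid x)^2\,d\mu$. This conditional expectation vanishes off $X_0\setminus X'$, and on that set it is at most $\int_0^1h(T_ux)\,du\le K$. So these contribute at most $Kp$.

By the Cauchy–Schwarz inequality,
$$\Pr(Z_0>0)\ge\frac p{2+3K}\ge\frac1{168n}=8c.$$
Thus, with probability at least $4c$, at least $4cN$ of the indices $0\le k<N$ have $Z_k>0$.

The points $b$ that they use lie in $B=\mathcal B\cap[\tau_{-D},\tau_{N+D})$, and $\mathbf E|B|=(N+2D)/M$. For $N\ge2D$, the probability that $M|B|>N/c$ is therefore at most $2c$. So with probability at least $2c$, there are at least $4cN$ such indices and $M|B|\le N/c$.

In that event, choose one counted pair for each of these indices. The chosen sums $b+t_j$ increase strictly with $k$. Perturb $B$ and the $t_j$ so that all sums are distinct, keeping this order. Let $a_j$ be the value of $\phi$ on $X_{i_j}$. The resulting weave has the required properties. •

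**THEOREM 1.3** *If some flow over $S$ is AT($n$), then $S$ has entropy zero. Every conservative ergodic AT($n$) transformation preserving a $\sigma$-finite measure has zero Krengel entropy.*

*Proof.* Take $c$ from Proposition 1.2, and choose $q$ with $2^{1+1/c}q^{-c}\le1/4$. Suppose $S$ has positive entropy. By Abramov's formula $h(S_A)=h(S)/\mu(A)$, we may replace $S$ by an induced transformation of entropy greater than $\log q$. Sinai's factor theorem then gives $\phi$ such that the functions $\phi\circ S^k$ are independent and uniformly distributed on $q$ letters.

A fixed word of length at most $N/c$ has a common subsequence of length at least $cN$ with the $N$-name with probability at most $2^N2^{N/c}q^{-cN}\le4^{-N}$. If $M$ is large, Lemma 1.1 leaves at most $2^N$ weaves to consider, for all large $N$. This contradicts Proposition 1.2.

If a transformation $T$ is AT($n$), so is its suspension under the roof $1$: use the generators $g_a\otimes1_{[0,2^{-j})}$ with $j$ large. When $T$ is as in the second statement and $A$ has finite positive measure, this suspension is a flow over $T_A$. Hence $h(T_A)=0$, which is the meaning of zero Krengel entropy. •

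## 2 A hierarchy of random blocks

We now want words that behave like independent sequences with respect to weaves, but have entropy zero. Hierarchies of blocks with no long common subsequences go back to Feldman [F]; see also [ORW, GK]. By Ferenczi's example, that property alone cannot suffice. The additional requirement is $(B_l)$ below.

Fix $c\in(0,1)$, and set
$$d=c^2/32,\qquad R=\lceil16/d^3\rceil .$$
Let $m_0$ be an integer, sufficiently large in terms of $c$. Put $m_1=2m_0$, $N_0=1$, and
$$N_l=m_1\cdots m_l,\qquad m_{l+1}=2^{4N_l^2}\qquad(l\ge1).$$
Then $m_{l+1}\ge2m_l$ and $N_l\le m_l^2$. Write $\gamma_l=112/m_l$.

Let $\mathcal A_l$ be an alphabet of $2^{m_l}$ letters. Choose maps $\theta_l:\mathcal A_{l+1}\to\mathcal A_l^{m_{l+1}}$ at random, with all the letters $\theta_l(a)_i$ independent and uniformly distributed. For $l\le L$, repeated substitution turns $a\in\mathcal A_L$ into a word of length $N_L/N_l$ over $\mathcal A_l$, its *level $l$ expansion*. The level $0$ expansion is denoted $[a]$ and called an *$L$-block*.

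A *chain* is a set of pairs of integers that is totally ordered by the coordinatewise partial order. A nonempty chain whose coordinates take $u$ and $v$ values has at most $u+v-1$ elements. Consider the following condition.

$(A_l)$ For all $a,a'\in\mathcal A_{l+1}$, every chain of pairs $(i,i')$ with $\theta_l(a)_i=\theta_l(a')_{i'}$ and $(a,i)\ne(a',i')$ has at most $28m_{l+1}/m_l$ elements.

**LEMMA 2.1** *Condition $(A_l)$ fails with probability at most $2^{-m_{l+1}}$.*

*Proof.* Put $m=m_{l+1}$. There are $4^m$ choices of $(a,a')$. There are at most $16^m$ chains, since each is a subset of a monotone lattice path in $\{1,\dots,m\}^2$.

A chain with $k$ elements prescribes equalities between distinct random letters, and involves at least $k/2$ of these letters. The graph of the equalities therefore contains a forest with at least $k/4$ edges. They all hold with probability at most $2^{-m_lk/4}$. For $k>28m/m_l$, this is at most $2^{-7m}$. •

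**LEMMA 2.2** *Assume $(A_j)$ for $l\le j<L$. Let $w,w'$ be the level $l$ expansions of $a,a'\in\mathcal A_L$. Every chain of pairs $(i,i')$ with $w_i=w'_{i'}$ and $(a,i)\ne(a',i')$ has at most $\gamma_lN_L/N_l$ elements.*

*Proof.* Say that $(i,i')$ is *$j$-aligned* if the level $j$ letters above the two positions are equal, and the two positions have the same offset in the expansions of these letters. Each pair in the chain is $l$-aligned and not $L$-aligned. So for some $j$ with $l\le j<L$, it is $j$-aligned and not $(j+1)$-aligned.

Fix $j$ and consider these pairs. The pairs of level $j+1$ positions above them form a chain, with at most $2N_L/N_{j+1}$ elements. Below each of these, the pairs of level $j$ positions that occur form a chain to which $(A_j)$ applies. Below each pair of level $j$ positions, at most $N_j/N_l$ pairs are $j$-aligned.

The product of the three bounds is $56N_L/(m_jN_l)$. Now sum over $j\ge l$. •

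We use this in two ways. For $a\ne a'$ and $l=0$, it says that $\operatorname{lcs}([a],[a'])\le\gamma_0N_L$. For $a=a'$, it bounds the monotone matchings of a block with itself that have no fixed points.

**LEMMA 2.3** *Assume $(A_j)$ for $j<l$. If $|Y|\le4N_l/d^2$, then fewer than $R$ letters $a\in\mathcal A_l$ satisfy $\operatorname{lcs}([a],Y)\ge dN_l/2$.*

*Proof.* Otherwise there are $R$ sets of positions in $Y$, each of size at least $dN_l/2$. By Lemma 2.2, their pairwise intersections have size at most $\gamma_0N_l$. We may assume $R^2\gamma_0\le1$. The union then has at least $8N_l/d^2-N_l/2>|Y|$ elements, which is impossible. •

For $l\ge2$, the second condition is as follows.

$(B_l)$ Suppose that $N_{l-1}^2\le M<N_l^2$, that $u\ge1$, and that $a_1,\dots,a_u\in\mathcal A_{l+1}$ are *distinct*. Then every $M$-weave $Y$ of length at most $uN_{l+1}/d$ satisfies
$$\operatorname{lcs}([a_1]\cdots[a_u],Y)<d\,uN_{l+1}.$$

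Here and in the next section, weaves are over $\mathcal A_0$.

**LEMMA 2.4** *Given $\theta_0,\dots,\theta_{l-1}$ satisfying $(A_0),\dots,(A_{l-1})$, condition $(B_l)$ fails with probability at most $2^{1-m_{l+1}}$.*

*Proof.* Fix $a_1,\dots,a_u$ and $Y$, and put $s=um_{l+1}$. Because the $a_i$ are distinct, $[a_1]\cdots[a_u]=[e_1]\cdots[e_s]$ with independent uniformly distributed $e_i\in\mathcal A_l$.

If the inequality fails, we can cut $Y$ into possibly empty pieces $Y_1,\dots,Y_s$ with
$$\sum_i\operatorname{lcs}([e_i],Y_i)\ge dsN_l .$$
At least $ds/2$ of the summands are at least $dN_l/2$. At most $ds/4$ of the pieces are longer than $4N_l/d^2$. So for at least $ds/4$ indices $i$, the letter $e_i$ belongs to the list of fewer than $R$ letters that Lemma 2.3 attaches to $Y_i$.

There are at most $\binom{|Y|+s}{s}\le(2eN_l/d)^s$ ways to cut $Y$, and at most $2^s$ sets of indices. The probability of failure for these data is thus at most
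$$(4eN_l/d)^s\,(R\,2^{-m_l})^{ds/4}\le2^{-dm_ls/5}.\tag{3}$$
The last inequality uses $N_l\le m_l^2$ and the fact that $m_0$ is large.

Now count the data for a given $u$. There are at most $2^s$ sequences $(a_i)$ and at most $s$ values of $M$. Apply Lemma 1.1 with $\ell=sN_l/d$ and $q=2^{m_0}$. Since $N_{l-1}^2\le M\le\log_2s$, the logarithm of the number of weaves is at most
$$m_ls\,\frac{2\log(eN_{l-1}^2)}{dN_{l-1}}+O(\log^2s),$$
with an absolute implied constant. As $N_{l-1}\ge m_1$, for large $m_0$ the total number of data is at most $2^{dm_ls/10}$, uniformly in $l$ and $u$.

Together with (3), this bounds the probability of failure for a given $u$ by $2^{-dm_ls/10}\le2^{-um_{l+1}}$. Now sum over $u$. •

The bounds in Lemmas 2.1 and 2.4 add up to less than $1$. We fix maps $\theta_l$ satisfying all the conditions $(A_l)$ and $(B_l)$.

## 3 Long blocks are far from weaves

Condition $(B_l)$ does not apply directly to a long block, in which each $(l+1)$-block occurs many times. The counting argument cannot be repeated at that length either, because too little entropy is left.

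Instead we localize. From a weave matching a long block, we extract a smaller weave matching a collection of *distinct* $(l+1)$-blocks. To do so, we read the long block simultaneously at $2^M$ places, displaced by the subset sums of the $t_j$. Commutativity of translations ensures that half of the matching is seen in this way. Lemma 2.2 ensures that different places rarely show equal blocks. The last step is the level set argument familiar from the construction of Følner sets.

**PROPOSITION 3.1** *Let $l\ge2$, $N_{l-1}^2\le M<N_l^2$, and $L>l+1$. For every $a\in\mathcal A_L$ and every $M$-weave $Y$ of length at most $N_L/c$,*
$$\operatorname{lcs}([a],Y)<cN_L/2 .$$

*Proof.* Put $N=N_L$, $w=N_{l+1}$, $P=N/w$, and $F=2^M$. The word $[a]$ consists of $P$ consecutive *cells* of length $w$, each labelled by a letter of $\mathcal A_{l+1}$. Let $Y$ be given by $t_1,\dots,t_M$ and a set $B$ of translations, so that $M|B|\le N/c$.

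Suppose the conclusion fails. Then there is a set $\mathcal E$ of at least $cN/2$ pairs $(b,j)$ matched, injectively and in order, with equal letters of $[a]$. Partition $\mathbf R$ into consecutive half-open intervals $J_1,\dots,J_P$ such that $b+t_j\in J_p$ whenever $(b,j)$ is matched in cell $p$.

For $\sigma\subseteq\{1,\dots,M\}$, put $v_\sigma=\sum_{j\in\sigma}t_j$. There are at most $F(P-1)$ points of the form $y-v_\sigma$ with $y$ a finite endpoint of some $J_p$. Cut $\mathbf R$ at every $F$th one of these points. This gives a partition into at most $P$ half-open intervals $I$, each with fewer than $F$ of the points in its interior.

Say that $\sigma$ *visits $p$ at $I$* if $I+v_\sigma$ meets $J_p$. We have the following.

(i) At a given $I$, each $\sigma$ visits at most $F$ cells.

(ii) For a given $\sigma$, there are at most $2P$ pairs $(I,p)$ such that $\sigma$ visits $p$ at $I$.

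(iii) If $I$ precedes $I'$, and $\sigma$ visits $p$ at $I$ and $p'$ at $I'$, then $p\le p'$.

*Removing repetitions.* A cell visited at $I$ is *spoiled at $I$* if a different cell with the same label is also visited at $I$.

Fix $\sigma,\sigma'$ and $1\le i,i'\le F$. Consider the pairs $(p,p')$ such that, at some $I$, $p$ is the $i$th cell visited by $\sigma$ and $p'$ is the $i'$th cell visited by $\sigma'$. By (iii) they form a chain. By Lemma 2.2, at most $\gamma_{l+1}P$ of them consist of different cells with equal labels. By (i), we conclude that
$$\#\{(\sigma,p):\text{at some }I,\ \sigma\text{ visits }p\text{ and }p\text{ is spoiled}\}\le F^4\gamma_{l+1}P.\tag{4}$$

There are $F|\mathcal E|/2\ge cFN/4$ triples $(b,j,\sigma)$ with $(b,j)\in\mathcal E$ and $j\notin\sigma$. To such a triple, attach the interval $I$ containing $b-v_\sigma$ and the cell $p$ in which $(b,j)$ is matched. Since $v_{\sigma\cup\{j\}}=v_\sigma+t_j$, the set $\sigma\cup\{j\}$ visits $p$ at $I$. Discard the triple if $p$ is spoiled at $I$.

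A given pair $(\sigma\cup\{j\},p)$ arises from at most $w$ triples, one for each letter of the cell. By (4), at most $F^4\gamma_{l+1}N$ triples are discarded. Moreover,
$$F^3\gamma_{l+1}\le112\cdot2^{-N_l^2}\le c/8 .$$
Hence at least $cFN/8$ triples are retained.

*Level sets.* Let $\kappa_I(p)$ be the number of $\sigma$ visiting $p$ at $I$, except that $\kappa_I(p)=0$ if $p$ is spoiled at $I$. For $b\in B$, let $\omega_I(b)$ be the number of $\sigma$ with $b\in I+v_\sigma$. For $k\ge1$, put
$$U_{I,k}=\{p:\kappa_I(p)\ge k\},\qquad B_{I,k}=\{b:\omega_I(b)\ge k\}.$$
The cells in $U_{I,k}$ have distinct labels. Let $e_{I,k}$ be the number of $(b,j)\in\mathcal E$ with $b\in B_{I,k}$ that are matched in a cell of $U_{I,k}$.

Suppose $(b,j)$ is matched in $p$. The number of retained triples $(b,j,\sigma)$ attached to $I$ is at most $\min\{\kappa_I(p),\omega_I(b)\}$. This minimum is the number of $k$ for which $(b,j)$ is counted in $e_{I,k}$. Therefore
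$$\sum_{I,k}e_{I,k}\ge cFN/8 .$$
On the other hand, (ii) and the identity $\sum_I\omega_I(b)=F$ give
$$\sum_{I,k}w|U_{I,k}|\le2FN,\qquad\sum_{I,k}M|B_{I,k}|\le FN/c .$$
Since $2d+d/c<c/8$, there is a pair $(I,k)$ with
$$e_{I,k}>d\,w|U_{I,k}|+d\,M|B_{I,k}| .$$

Put $u=|U_{I,k}|$. As $e_{I,k}\le uw$, we have $u\ge1$ and $M|B_{I,k}|\le uw/d$. The weave determined by $B_{I,k}$ thus has length at most $uw/d$. It has a common subsequence of length greater than $duw$ with the concatenation of the $u$ cells in $U_{I,k}$. This contradicts $(B_l)$. •

**COROLLARY 3.2** *For each $c\in(0,1)$, there is a nonempty subshift $\Sigma_c$ on a finite alphabet, of topological entropy zero, with the following property. For every sufficiently large $M$, there are infinitely many $N$ such that $\operatorname{lcs}(x,Y)<cN$ for all words $x$ of length $N$ in $\Sigma_c$ and all $M$-weaves $Y$ of length at most $N/c$.*

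*Proof.* Let $\Sigma_c$ consist of the two-sided sequences over $\mathcal A_0$ that, for every $L$, are shifts of concatenations of $L$-blocks. It is a decreasing intersection of nonempty subshifts. Its entropy is at most $m_L\log2/N_L=\log2/N_{L-1}$ for every $L$, so is zero.

Every $M\ge N_1^2$ lies in one of the ranges in Proposition 3.1. A word of length $N_L$ in $\Sigma_c$ is contained in the concatenation of two $L$-blocks. For large $L$, apply the proposition to each of them. •

## 4 Time changes

In this section, systems and their extensions are invertible and probability-preserving.

**THEOREM 4.1** *Every ergodic system of entropy zero has an ergodic extension $S$ of entropy zero such that no flow over $S$ is AT($n$) for any $n$. The same holds for the flows over every ergodic extension of $S$.*

*Proof.* For each $n$, put $c(n)=1/(1344n)$, and choose an ergodic invariant measure on $\Sigma_{c(n)}$. Let $S$ be an ergodic joining of all these systems, the given system, and an irrational rotation. It acts on a nonatomic space. Being a countable joining of systems of entropy zero, it has entropy zero.

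Suppose that a flow over $S$, or over an ergodic extension of $S$, is AT($n$). Let $\phi$ be the zeroth coordinate of the factor $\Sigma_{c(n)}$. Almost all names are words of $\Sigma_{c(n)}$, so the conclusions of Proposition 1.2 and Corollary 3.2 contradict each other. •

**COROLLARY 4.2** *Let $S$ be as in Theorem 4.1.*

(a) *No transformation Kakutani equivalent to $S$, and no tower of finite or infinite measure over such a transformation, is AT($n$) for any $n$. In particular, none has finite funny rank, and none is given by a matrix-valued random walk of bounded size.*

(b) *No flow over $S$ is the flow of weights of an ITPFI factor.*

*Proof.* (a) The suspension of such a transformation under the roof $1$ is a flow over $S$. Suspension preserves AT($n$), as in the proof of Theorem 1.3.

(b) The flow of weights of an ITPFI factor is AT [CW1]. •

## 5 Orbit equivalence

Let $\mathcal R$ be a countable ergodic nonsingular equivalence relation on $X$, and let $\rho$ be a real cocycle on $\mathcal R$. Consider the bounded measurable functions on $X\times\mathbf R$ that are invariant under $(x,t)\sim(x',t+\rho(x,x'))$. Translation in the second variable acts on them, and the resulting flow is the *range* of $\rho$. It is unchanged if we add a coboundary to $\rho$, or restrict $\mathcal R$ to a set of positive measure.

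The *associated flow* of $\mathcal R$ is the range of the logarithm of its Radon–Nikodym cocycle. We use the following classical results.

- Every ergodic amenable relation preserving a nonatomic probability measure is isomorphic to the tail relation on $\{0,1\}^{\mathbf N}$ with the uniform product measure (Dye's theorem and [CFW]).
- On nonatomic spaces, the ergodic transformations of type II$_1$ form one orbit equivalence class, as do those of type II$_\infty$.
- An ergodic transformation is of type III exactly when its associated flow is not translation on $\mathbf R$. Two of type III are orbit equivalent exactly when their associated flows are conjugate [Kr].

Let $1=Q_1<Q_2<\cdots$ be integers, each dividing the next, and let $G=\varprojlim\mathbf Z/Q_k\mathbf Z$. The following is the usual martingale argument for random walks [CW2].

**LEMMA 5.1** *Let $\xi_k$ be independent integer random variables, each with finitely many values, such that $y=\sum\xi_k$ converges in $G$. Let $\nu$ be the law of $y$, and put $\bar\nu=\sum_{j\in\mathbf Z}2^{-|j|}\delta_j*\nu$. Then addition of $1$ on $(G,\bar\nu)$ is ergodic and AT.*

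*Proof.* Ergodicity follows from the zero–one law. Let $\nu_k$ be the law of $\sum_{j>k}\xi_j$. As $\nu$ is a convex combination of translates of $\nu_k$, we have $\nu_k\ll\bar\nu$.

For bounded $f\ge0$, the functions $f_k=\mathbf E(f(y)\mid\xi_1,\dots,\xi_k)$ converge to $f(y)$ in $L^1$. The image of $f_k\,d\Pr$ under $y$ is a positive combination of translates of $\nu_k$, and converges in norm to $f\nu$. Finite sums of translates of the measures $f\nu$ are dense in the positive cone of $L^1(\bar\nu)$. So for large $k$, the single generator $\nu_k$ serves for any given finite family. •

The next lemma reduces an arbitrary associated flow to a nearest neighbour interaction between independent variables. Its first step is a special case of known realization theorems for ranges of cocycles [GS].

**LEMMA 5.2** *Let $T$ be an ergodic nonsingular transformation. There are finite sets $\Omega_k$ with $|\Omega_k|\ge2$, and functions $\psi_k:\Omega_k\times\Omega_{k+1}\to\mathbf R$, such that the associated flow of $T$ is the range of*
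$$\Psi(s,s')=\sum_k\big(\psi_k(s'_k,s'_{k+1})-\psi_k(s_k,s_{k+1})\big)$$
*on the tail relation of $\prod\Omega_k$ with the uniform product measure.*

*Proof.* Let $\rho$ be the logarithmic Radon–Nikodym cocycle of $T$ on $X$. Let $\rho_1$ be that of a type III$_1$ transformation of a space $X_1$. On $X\times X_1\times\mathbf R$, consider the relation
$$(x,x_1,u)\sim\big(x',x_1',u-\rho(x,x')-\rho_1(x_1,x_1')\big).$$
It is amenable, and preserves the product of the given measures with $e^u\,du$.

The moves fixing $x$ act ergodically on $(x_1,u)$. Hence this relation is ergodic, and the cocycle $\rho(x,x')$ on it has the associated flow of $T$ as its range. Restricting to a set of finite measure, we obtain a cocycle $\eta$ with the same range on the tail relation of $\{0,1\}^{\mathbf N}$.

Write $x^{(i)}$ for $x$ with its first $i$ coordinates replaced by zeros. Start with $i_0=0$ and $i_1=1$. Given $i_{k-1}$ and $i_k$, the function
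$$G_k(x)=\eta\big(x^{(i_k)},x^{(i_{k-1})}\big)$$
depends only on the coordinates after $i_{k-1}$. Choose $i_{k+1}>i_k$ and a function $\psi_k$ of the coordinates in $(i_{k-1},i_{k+1}]$ with
$$\Pr\big(|G_k-\psi_k|>2^{-k}\big)<2^{-k}.$$
Let $s_k\in\Omega_k$ be the block of coordinates in $(i_{k-1},i_k]$.

The cocycle identity gives $\eta(x,x')=\sum_k(G_k(x')-G_k(x))$, a finite sum. The series $\sum_k(G_k-\psi_k)$ converges almost everywhere, and its coboundary is $\eta-\Psi$. •

It remains to make $\Psi$ the Radon–Nikodym cocycle of an infinite convolution. Two independent uniform variables with $A$ and $L$ values give $AL$ outcomes when kept in separate coordinates. When added in one coordinate, with $L$ much larger than $A$, they give essentially $L$ outcomes. We let the pair $(s_k,s_{k+1})$ decide which two variables are added.

**THEOREM 5.3** *Every ergodic nonsingular transformation of a nonatomic standard measure space is orbit equivalent to an AT transformation. The latter can be taken to be an odometer with a measure as in Lemma 5.1.*

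*Proof.* For types II$_1$ and II$_\infty$, apply Lemma 5.1 to $\sum\varepsilon_k2^k$ in the $2$-adic integers and to $\sum\varepsilon_k3^k$ in the $3$-adic integers, where the $\varepsilon_k$ are independent fair bits. For type III, it suffices to realize the flow in Lemma 5.2.

Choose positive integers $A_k(s,s')$ and constants $c_k$ such that
$$|\log A_k(s,s')-\psi_k(s,s')-c_k|<2^{-k}\qquad(s\in\Omega_k,\ s'\in\Omega_{k+1}).\tag{5}$$
Choose positive integers $D_k(s)$ such that $D_k(s)\prod_{s'}A_k(s,s')$ does not depend on $s$. Put $A_k^*=\max A_k$ and $L_k=2^kA_k^*$. Identify $\Omega_k$ with a set of nonnegative integers.

Take the following mutually independent, uniformly distributed integer variables:
$$s_k\in\Omega_k,\qquad U_k(s,s')\in[0,A_k(s,s')),\qquad V_k(s,s')\in[0,L_k),\qquad W_k(s)\in[0,D_k(s)).$$
Form two vectors with $2+|\Omega_k||\Omega_{k+1}|$ entries,
$$\begin{aligned}\alpha_k&=\Big(s_k,\ W_k(s_k),\ \big(1_{s=s_k}U_k(s,s')\big)_{s,s'}\Big),\\ \beta_k&=\Big(0,\ 0,\ \big(1_{s'=s_{k+1}}V_k(s,s')\big)_{s,s'}\Big).\end{aligned}$$
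Put $y_k=\alpha_k+\beta_k$.

Read these vectors as integers, in a base larger than every possible entry of $y_k$, so that the addition involves no carries. Choose the integer $Q_{k+1}/Q_k$ larger than every possible value of $y_k$. Then the $y_k$ are the digits of $y=\sum Q_ky_k\in G$. Regrouping gives
$$y=\alpha_1+\sum_{k\ge1}\big(Q_k\beta_k+Q_{k+1}\alpha_{k+1}\big).$$
The first term depends only on $(s_1,U_1,W_1)$, and the $k$th bracket only on $(s_{k+1},V_k,U_{k+1},W_{k+1})$. So these terms are independent, and Lemma 5.1 gives an AT transformation. Its measure is nonatomic, because $y$ determines all the $s_k$.

We compute its associated flow. Let $\Gamma$ be the event that, for every $k$, the $(s_k,s_{k+1})$ entry of $y_k$ lies in $[A_k^*,L_k)$. This event is determined by $y$, and we regard it as a subset of $G$. Given the sequence $(s_k)$, that entry takes each value in $[A_k^*,L_k)$ with probability exactly $1/L_k$. Hence the conditional probability of $\Gamma$ is $\prod(1-2^{-k})>0$, whatever the sequence.

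Condition on $\Gamma$. The sequence $(s_k)$ still has the uniform product law. Given this sequence, the $y_k$ are independent, and $y_k$ is uniformly distributed on a set of cardinality
$$D_k(s_k)\Big(\prod_{s'\ne s_{k+1}}A_k(s_k,s')\Big)L_k^{|\Omega_k|-1}(L_k-A_k^*)=\frac{C_k}{A_k(s_k,s_{k+1})},$$
where $C_k$ is a constant.

Off a countable set, two points of $G$ lie in the same orbit exactly when their digits eventually agree. The logarithmic Radon–Nikodym cocycle of the orbit relation restricted to $\Gamma$ is therefore
$$\sum_k\big(\log A_k(s'_k,s'_{k+1})-\log A_k(s_k,s_{k+1})\big).$$
By (5), it is cohomologous to the pullback of $\Psi$ under $y\mapsto(s_k)$.

A function on $\Gamma\times\mathbf R$ that is invariant for this pullback is unchanged by finite changes of digits that preserve $(s_k)$. By the zero–one law, applied conditionally on $(s_k)$, it depends only on $(s_k)$ and the real variable. Every finite change of $(s_k)$ lifts to a finite change of digits within $\Gamma$. So the invariant functions are precisely those for $\Psi$, and the associated flow is the range of $\Psi$. •

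**COROLLARY 5.4** *Every injective factor with separable predual that is not of type I is isomorphic to $L^\infty(X)\rtimes_T\mathbf Z$ for an AT transformation $T$. In particular, an AT transformation need not be orbit equivalent to an odometer with a product measure.*

*Proof.* Every such factor is the crossed product of an ergodic transformation of a nonatomic space [C, Kr, Hg], and the crossed product depends only on the orbit equivalence class. Product odometers give ITPFI factors, and not every injective factor is ITPFI [CW1]. •

## 6 Perspective

Theorems 4.1 and 5.3 locate the obstruction to AT. The orbit relation carries none. The orbit relation together with its order carries entropy (Theorem 1.3), and also an obstruction that entropy does not detect. In terms of factors, every flow over the system $S$ of Theorem 4.1 is the flow of weights of an injective factor of type III$_0$ [Kr], and none of these factors is ITPFI.

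Positivity of the coefficients is essential to Proposition 1.2, where they are sampled as probabilities. Our argument therefore says nothing about the signed version of AT (called WAT in [GH, H]), or about simple spectrum within a Kakutani class. We also do not know whether the least $n$ for which a Kakutani class contains an AT($n$) transformation can be finite and greater than one.
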